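\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{re}

\title{The Abhyankar-Moh theorem for arbitrary valuations centered at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the semigroup of values of $k[x,y]$ for valuations centered at
infinity, without restricting the characteristic or assuming that they come
from curves with only one place at infinity. In characteristic zero and
rational rank two, it is an Abhyankar-Moh semigroup with one more free
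generator, or a whole lattice half-plane, or a non-finitely generated
semigroup whose rows are eventually equal to a single symmetric set.
\end{abstract}

\maketitle

\section{Introduction}

The pole orders of the regular functions on a plane curve $C$ with only one
place at infinity form a numerical semigroup $S_{C,\infty}$. In the early
seventies, Abhyankar and Moh \cite{AM} showed that it is generated by a
$\delta$-sequence, unless the characteristic divides the pole orders of both
coordinates. Such a sequence consists of positive integers
$\delta_0,\ldots,\delta_g$ with
\begin{equation}\label{AMcond}
n_i>1,\qquad \delta_{i+1}<n_i\delta_i,\qquad
n_i\delta_i\in\langle\delta_0,\ldots,\delta_{i-1}\rangle\qquad(i\geq1),
\end{equation}
where $n_i$ is the index of $\sum_{j<i}\ZZ\delta_j$ in
$\sum_{j\leq i}\ZZ\delta_j$. One consequence is that $S_{C,\infty}$ is
symmetric.

Galindo and Monserrat \cite[Theorem 4.1]{GM} carried this over to the semigroup
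$S_{\nu,\infty}=-\nu(k[x,y]\setminus\{0\})$ of a valuation $\nu$, under two
hypotheses. First, $\nu$ has to be a \emph{plane valuation at infinity}, which
means that it is approximated in a precise way by curves with only one place at
infinity. Second, those curves have to satisfy the above condition on the
characteristic.

Much less is known for the other valuations centered at infinity, which were
studied by Favre and Jonsson \cite{FJ}. Mondal \cite{Mo2} and Xie \cite{Xie}
decided when $S_{\nu,\infty}$ has negative elements. For complex divisorial
valuations, Mondal \cite{Mo1,Mo2} related the algebraicity of the associated
compactification to the polynomiality of the key forms. Mosteig \cite{Mos}
gave a rank two example where $S_{\nu,\infty}$ is non-negative and not
finitely generated. The introduction of \cite{GMMM} points out that, among
the divisorial valuations which are non-positive on polynomials, generators
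are known only for the class treated in \cite{GM}.

Here we remove both hypotheses. The central case is rational rank two, since
the semigroup of a divisorial valuation is a projection of a semigroup of that
kind. Then $S_{\nu,\infty}$ lies in a lattice half-plane
$\Gamma\oplus\NN\gamma$, with $\Gamma\cong\ZZ$, and we study its rows
$S_m=\{a\in\Gamma\mid a+m\gamma\in S_{\nu,\infty}\}$. In characteristic zero,
our main result, Theorem \ref{main}, leaves exactly three possibilities:
\begin{itemize}
\item all the rows are equal to one semigroup generated by a
$\delta$-sequence, as in \cite{GM};
\item $S_{\nu,\infty}$ is the whole half-plane;
\item $S_{\nu,\infty}$ is not finitely generated, but all its rows except
finitely many are equal to one set $S_\infty$, which is symmetric with respect
to the number given by the classical formula for the last gap.
\end{itemize}
In characteristic $p>0$ the first possibility widens: the rows are periodic,
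the period is a power of $p$, and each period is symmetric as a whole. This
covers every plane valuation at infinity of rational rank two (Theorem
\ref{atinf}), although generation by a $\delta$-sequence fails for some of
them, for each $p$ (Remark \ref{wild}).

Finite generation is decided in all cases. In positive characteristic there is
one boundary case in which we only bound the rows. For valuations of type E, we
determine when the semigroup is a group and when the conclusion of \cite{GM}
holds for their own sequence of key values; we do not describe the remaining
ones.

Section 2 introduces key sequences, a version of MacLane's key polynomials
\cite{ML} and Mondal's key forms \cite{Mo1}. Section 3 deals with polynomials
that behave like a power of the last key; over $\mathbb{C}$, Proposition
\ref{roots} is a counterpart of results in \cite{Mo1,Mo2}. Section 4 contains
the two main arguments and the theorems. One argument adapts the Hankel
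determinant proof of the P\'olya-Bertrandias rationality criterion
\cite[Ch. 5]{Am}. The other combines linear algebra over a ring of operators
with a residue pairing. Its conclusion is analogous to the periodicity theorem
of Cutkosky and Srinivas \cite{CS}, which we do not use.

\section{Valuations centered at infinity and key sequences}

\subsection{Types of valuations}\label{types}

Let $k$ be an algebraically closed field of characteristic $p\geq0$, and put
$\cA=k[x,y]$ and $\cB=k[x,x^{-1}][y]$. The words \emph{degree} and \emph{monic}
refer to $y$, and $\cA_N$, $\cB_N$ consist of the elements of degree less than
$N$. We include $0$ in $\NN$.

\begin{de}
A valuation $\nu$ of $k(x,y)$, trivial on $k$, is \emph{centered at infinity}
if it is negative on some polynomial. We write $\delta=-\nu$ and call
$\delta(h)$ the \emph{value} of $h$. The \emph{semigroup at infinity} is
$S=S_{\nu,\infty}=\delta(\cA\setminus\{0\})$.
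\end{de}

After exchanging the variables if necessary, we always suppose that
$\delta(x)>0$ and that $\delta(y)$ is at most an integer multiple of
$\delta(x)$. Let $G$ be the value group. We identify
$\QQ\delta(x)\subseteq G\otimes\QQ$ with $\QQ$, so that $\delta(x)=1$.

By \cite{Ab}, either $\nu$ is divisorial (type A) or its residue field is $k$.
There are three types of rational rank two:
\begin{itemize}
\item Type B: $\nu$ is the order along an irreducible affine curve $C:f=0$,
composed with a place at infinity of $C$.
\item Type C: $\nu$ is a divisorial valuation centered at infinity, composed
with a place of its residue field.
\item Type D: $\nu$ has rank one; we regard $G$ as a subgroup of $\mathbb{R}$.
\end{itemize}
Otherwise $G\subseteq\QQ$, and $\nu$ is of type E if $G$ is not cyclic.

In types C and D, the \emph{real part}
$\re\sigma=\sup\{r\in\QQ\mid r\leq\sigma\}$ is a non-decreasing homomorphism
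$G\to\mathbb{R}$, and we write $\re h=\re\delta(h)$. The elements of its kernel
are called \emph{infinitesimal}. In type C, $h\mapsto-\re h$ is the underlying
divisorial valuation.

Two cases can be settled at once. Suppose that $\nu$ is not divisorial and $G$
is cyclic. If $S$ were non-negative, polynomials of least value in the classes
of $G/\ZZ$ would generate $\cA$ as a $k[x]$-module, which is absurd. So $S$ has
elements of both signs, and $S=G$.

In type B we have $S=S'\oplus\NN\delta(f)$, where $S'\subseteq\QQ$ consists of
the normalized pole orders, at the chosen place, of the regular functions on
$C$. If $C$ has another place at infinity, the Riemann-Roch theorem gives
$S'=G\cap\QQ$. If it has only one, we write $\delta=\delta_C$. In that case $f$
can be taken monic, $x$ has a pole of order $\deg f$, and
$G\cap\QQ=\frac1{\deg f}\ZZ$.

\begin{rem}
Our results apply over any field $k$ to valuations with residue field $k$ or
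$k(t)$, such as those of \cite{GM}. Indeed, an extension of $\nu$ to
$\bar k(x,y)$ satisfies $\nu(\sum\lambda_ih_i)=\min\nu(h_i)$ when
$h_i\in k(x,y)$ and the $\lambda_i\in\bar k$ are linearly independent over $k$.
Hence it has the same semigroup.
\end{rem}

\subsection{Key sequences}

\begin{de}
Let $\phi_1,\phi_2,\ldots\in\cB$ be monic. Put $\delta_0=1$,
$\delta_i=\delta(\phi_i)$ and $\Gamma_i=\sum_{j\leq i}\ZZ\delta_j$. The
$\phi_i$ form a \emph{key sequence} if
\[
\deg\phi_i=[\Gamma_{i-1}:\ZZ]=:N_i,\qquad \delta_i\notin\Gamma_{i-1},
\]
and the sequence either is infinite or ends with a term $\phi_{g+1}$ whose
value is not in $\QQ$. We set $n_i=N_{i+1}/N_i$ and
$\Delta=(\delta_0,\delta_1,\ldots)$.
\end{de}

Write $j\in\NN$ as $\sum a_iN_i$ with $0\leq a_i<n_i$, with no upper bound on
$a_{g+1}$. Put $M_j=\prod\phi_i^{a_i}$ and $w_j=\delta(M_j)$. Then $M_j$ is
monic of degree $j$, and the $w_j$ are pairwise incongruent modulo $\ZZ$. So
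the \emph{monomials} $x^lM_j$, $l\in\ZZ$, form a $k$-basis of $\cB$ and have
distinct values. Therefore \emph{the value of an element of $\cB$ is the
largest value of a monomial occurring in it.} The same applies to an initial
segment $\phi_1,\ldots,\phi_{i-1}$ and to $\cB_{N_i}$, whose monomials take each
value in $\Gamma_{i-1}$ exactly once.

\begin{lem}\label{keys}
Suppose that $\nu$ is of type C, D or E, or that $\delta=\delta_C$. Then key
sequences exist, and any initial segment can be completed. The number
$\delta_i$ is the least value of a monic element of degree $N_i$, so $\Delta$
does not depend on the choices, and $\delta_{i+1}<n_i\delta_i$. For $\delta_C$,
one can take $\phi_{g+1}=f$.
\end{lem}

\begin{proof}
Let $\phi_1,\ldots,\phi_{i-1}$ be given, with rational values, and start with
$\psi=y^{N_i}$. As long as $\delta(\psi)\in\Gamma_{i-1}$, lower this value by
subtracting a scalar multiple of a monomial of $\cB_{N_i}$. If the process
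stops, it provides $\phi_i$.

Otherwise it gives monic elements $\psi_t$, of bounded degree in $x$, with
$\delta(\psi_t)\to-\infty$ in $\Gamma_{i-1}$. Take $h\in\cB$ whose value is
larger than some integer, and divide: $h=Q_t\psi_t+r_t$. The degrees of $Q_t$ in
$x$ and $y$ are bounded above, so $\delta(h)=\delta(r_t)\in\Gamma_{i-1}$ for
large $t$. In types C, D and E this gives $G=\Gamma_{i-1}$, which is false. For
$\delta_C$ it gives $N_i=\deg f$, and at that degree we take $\phi_i=f$.

A monic element $\phi_i+r$ of degree $N_i$ has value
$\max\{\delta_i,\delta(r)\}$, which proves minimality. Comparing
$\phi_{i+1}$ with $\phi_i^{n_i}$, whose value is in $\Gamma_i$, gives the
inequality.
\end{proof}

Thus the first two conditions in (\ref{AMcond}) always hold, and
$\delta_i/N_i$ is strictly decreasing for $i\geq1$. We say that $\Delta$ is a
\emph{$\delta$-sequence} if its rational terms also satisfy the third one,
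which forces them to be positive.

In rational rank two the key sequence is finite, and we write
\[
\phi=\phi_{g+1},\quad \gamma=\delta_{g+1},\quad n=\deg\phi,\quad
\Gamma=\tfrac1n\ZZ,\quad c=\sum_{i=1}^g(n_i-1)\delta_i-\delta_0 .
\]
We put $\rho=\re\gamma$ in types C and D, and $\rho=-\infty$ in type B. If
$e_a$ denotes the monomial of $\cB_n$ with value $a\in\Gamma$, the monomials
are the $e_a\phi^m$. Hence $G=\Gamma\oplus\ZZ\gamma$ and
$S\subseteq\Gamma\oplus\NN\gamma$. The \emph{rows} of $S$ are the sets
\[
S_m=\{a\in\Gamma\mid a+m\gamma\in S\},\qquad m\in\NN .
\]
We have $c=w_{n-1}-1$ and, complementing the digits of $j$,
\begin{equation}\label{wsym}
w_j+w_{N-1-j}=w_{N-1}\qquad(0\leq j<N,\ n\mid N).
\end{equation}
If $S$ contains a negative rational number, then it contains $\ZZ$. Since
$x^lM_j\in\cA$ for large $l$, it follows that
\begin{equation}\label{neg}
S\cap\QQ_{<0}\neq\emptyset\quad\Longrightarrow\quad S=\Gamma\oplus\NN\gamma .
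\end{equation}

The next lemma is a form of the classical reduction of $k[x]$-lattices. It holds
for finite and infinite key sequences.

\begin{lem}\label{det}
{\rm (1)} If $b_0,\ldots,b_{N-1}\in\cB_N$ have pairwise incongruent values
modulo $\ZZ$, then their determinant in the basis $1,y,\ldots,y^{N-1}$ has
degree $\sum\delta(b_j)-\sum_{j<N}w_j$ in $x$.

{\rm (2)} The $k[x]$-module $\cA_N$ has a basis $b_0,\ldots,b_{N-1}$ such that
$\delta(b_j)\equiv w_j \pmod{\ZZ}$,
\[
\delta(\cA_N\setminus\{0\})=\bigcup_j(\delta(b_j)+\NN)\quad\text{and}\quad
\sum\delta(b_j)=\sum_{j<N}w_j .
\]
\end{lem}

\begin{proof}
(1) Reorder so that $\delta(b_j)\equiv w_j$, and write
$b_i=\sum\beta_{ij}M_j$. The determinant is $\det(\beta_{ij})$. We have
$\deg_x\beta_{ij}\leq\delta(b_i)-w_j$, with equality exactly when $i=j$. So the
diagonal term dominates.

(2) Elements of $\cA_N$ have determinant in $k[x]$. By (1), the values of
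$\cA_N$ in the class of $w_j$ are therefore bounded below within that class.
Let $b_j$ have the least one. The set of values is then as stated, and it is
well ordered. Successive cancellation of the largest monomial shows that the
$b_j$ generate $\cA_N$. So their determinant is constant, and (1) gives the sum.
\end{proof}

In particular, in types C and D with $\rho<0$, some polynomial has negative real
part, because $\sum_{j<N}\re w_j<0$ for large $N$.

\section{Approximate roots and extremal polynomials}

In this section $\nu$ has rational rank two.

\begin{de}
The \emph{index} $q$ of $\nu$ is the least $m\geq1$ for which there is a monic
$F\in\cA$ with $\deg F=mn$ and $\delta(F)=m\gamma$. If there is none,
$q=\infty$. In type B, when the curve has several places at infinity, we set
$q=\infty$, $\gamma=\delta(f)$ and $\Gamma=G\cap\QQ$.
\end{de}

\begin{prop}\label{sym}
If $q<\infty$, then $S=\Omega+\NN+\NN q\gamma$ for a set $\Omega$ of $qn$
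elements. Moreover $S_{m+q}=S_m$ for all $m$, and
\[
a\in S_m\iff c-a\notin S_{q-1-m}\qquad(a\in\Gamma,\ 0\leq m<q).
\]
\end{prop}

\begin{proof}
Let $F$ be as in the definition, of degree $N=qn$. In an expansion
$h=\sum h_iF^i$ with $\deg h_i<N$, the coefficient of $\gamma$ in
$\delta(h_iF^i)$ lies between $iq$ and $iq+q-1$. Hence
\begin{equation}\label{adic}
\delta(h)=\max_i\delta(h_iF^i).
\end{equation}
This gives the first two assertions, where $\Omega$ is the set of values of the
basis $b_j$ of $\cA_N$ in Lemma \ref{det}.

For $h\in\cA$, let $\tau(h)\in k[x]$ be the coefficient of $y^{N-1}$ in $h_0$.
By (\ref{adic}), $\deg_x\tau(h)\leq\delta(h)-w_{N-1}$. The matrix
$(\tau(y^{i+j}))_{i,j<N}$ is anti-triangular with ones on the antidiagonal, so
$(\tau(b_ib_j))$ is non-singular. Choose a permutation $\pi$ with
$\tau(b_jb_{\pi(j)})\neq0$ for every $j$. Then
\[
\delta(b_j)+\delta(b_{\pi(j)})\geq w_{N-1}.
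\]
By Lemma \ref{det} and (\ref{wsym}), the left-hand sides add up to $Nw_{N-1}$.
So all these inequalities are equalities, and $\Omega=w_{N-1}-\Omega$.

Finally, let $\omega\in\Omega$ be congruent to $\sigma=a+m\gamma$ modulo $\ZZ$.
Then $\sigma\in S$ if and only if $\sigma\geq\omega$. The element
$c-a+(q-1-m)\gamma=w_{N-1}-1-\sigma$ is in $S$ if and only if it is at least
$w_{N-1}-\omega$, that is, if and only if $\sigma\leq\omega-1$.
\end{proof}

We recall the approximate roots of \cite{AM}. Let $F\in\cA$ be monic of degree
$dD$, with $d$ invertible in $k$. There is a unique monic $H\in\cB$ with
$\deg(F-H^d)<(d-1)D$, and it lies in $\cA$. It is reached from any monic
$H\in\cB$ of degree $D$ by finitely many Tschirnhausen steps
$H\mapsto H+a_1/d$, where
\[
F=H^d+a_1H^{d-1}+\cdots+a_d,\qquad \deg a_t<D .
\]

\begin{prop}\label{roots}
{\rm (1)} If $q<\infty$, then $q=1$ or $q$ is a power of $p>0$.

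{\rm (2)} If $q=1$, then $F$ defines a curve $C$ with only one place at
infinity, $\delta=\delta_C$ on $\cB_n$, and
$S=\frac1nS_{C,\infty}\oplus\NN\gamma$.

{\rm (3)} If $q=1$ and $p\nmid n_2\cdots n_g$, there is a key sequence in $\cA$.

{\rm (4)} If a valuation has a key sequence in $\cA$, finite or not, then
$\Delta$ is a $\delta$-sequence and generates $S$.
\end{prop}

\begin{proof}
(1) Suppose that $q=dm$ with $d$ invertible in $k$. Let $H$ be monic, of degree
$mn$ and value $m\gamma$; for instance $H=\phi^m$. As in (\ref{adic}),
$\delta(a_1H^{d-1})\leq\delta(F)$. So $\delta(a_1)\leq m\gamma$, and the
inequality is strict because $\deg a_1<mn$. Hence Tschirnhausen steps preserve
the value of $H$. The approximate root has value $m\gamma$, and minimality of
$q$ gives $d=1$.

(2) For non-zero $r,r'\in\cB_n$, the value of $rr'$ is rational. By
(\ref{adic}), it is the value of the remainder of $rr'$ modulo $F$. So
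$\cB/(F)$ is a domain, and $\delta|_{\cB_n}$ defines a place of its field of
fractions over $x=\infty$, with ramification index $n$. There is no other place
over $x=\infty$. As $F$ is monic, there is no other place at infinity. The
formula follows from (\ref{adic}).

(3) Take $\phi_{g+1}=F$. Suppose that $\phi_{i+1}\in\cA$, with $2\leq i\leq g$,
and put $d=n_i$. Let $H$ be monic, of degree $N_i$ and value $\delta_i$. Then
$\phi_{i+1}-H^d=\sum_{t\geq1}a_tH^{d-t}$ has value $d\delta_i$, and its terms
have values in different classes modulo $\Gamma_{i-1}$. Therefore
$\delta(a_1)<\delta_i$. As before, the approximate root has value $\delta_i$ and
can replace $\phi_i$. Finally, if $g\geq1$, delete the negative powers of $x$
from $\phi_1$. The result lies in $\cA_n$, so its value is non-negative by (2).
The deleted part has negative value, hence the value has not changed.

(4) The $M_j$ form a $k[x]$-basis of $\cA$, so $S=\bigcup_j(w_j+\NN)$. The
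element $n_i\delta_i\in S\cap\Gamma_{i-1}$ must lie in some $w_j+\NN$ with
$j<N_i$.
\end{proof}

Now let $\nu$ be of type C or D, and put $\alpha=\rho/n$. The numbers
$\re w_j-\alpha j$ are non-negative and periodic in $j$. Thus every monic
$F\in\cB$ satisfies $\re F\geq\alpha\deg F$, with equality for $\phi$.

\begin{de}
An \emph{extremal polynomial} is a monic $F\in\cA$ of positive degree with
$\re F=\alpha\deg F$. We call $\nu$ \emph{descending} if it is of type C and
$\gamma<\rho$. We call $\nu$ \emph{exceptional} if $q=\infty$, $\rho\leq0$, and
some extremal polynomial has value outside $\QQ$. Valuations of type B are not
exceptional.
\end{de}

\begin{lem}\label{comp}
{\rm (1)} If $\nu$ is not descending, a monic $F\in\cB$ with
$\re F=\alpha\deg F$ has degree $mn$ and value $m\gamma$ for some $m$. So
extremal polynomials exist if and only if $q<\infty$.

{\rm (2)} If $\nu$ is descending, there is a non-descending valuation
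$-\delta^+$ of type C with the same real part. It has the same extremal
polynomials, and $n^+$ divides $n$. If $\rho=0$, a key sequence for $\delta$ is
also one for $\delta^+$.
\end{lem}

\begin{proof}
(1) For $1\leq i\leq g$ we have $\delta_i/N_i>\gamma/n\geq\alpha$. So
$\re w_j>\alpha j$ unless $n\mid j$, and $\deg F=mn$. A monomial
$e_a\phi^i\neq\phi^m$ of $F$ has $i<m$ and $a\leq(m-i)\rho$. Its value is then
less than $m\gamma$.

(2) Choose an integer $N>0$ with $N\rho\in\ZZ$, and put $u=x^{-N\rho}\phi^N$.
Its value is infinitesimal and non-zero, so its residue for the divisorial
valuation $-\re$ is not constant. Define $\delta^+$ by composing with a place
where this residue has a pole. Then $\delta^+(u)$ is a positive infinitesimal in
$\Gamma^+\oplus\NN\gamma^+$, which forces $\gamma^+>\rho^+$.

The number $\alpha$ is the minimum of $\re F/\deg F$ over the monic $F\in\cB$
of positive degree, so $\alpha^+=\alpha$. Applying (1) to $\delta^+$ and $\phi$
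gives $n^+\mid n$. If $\rho=0$, then $\Gamma$ and $\Gamma^+$ are both the value
group of $\re$. So $n^+=n$, both $\delta$ and $\delta^+$ agree with $\re$ on
$\cB_n$, and $\delta^+(\phi)=\gamma^+$.
\end{proof}

\begin{prop}\label{exc}
Let $\nu$ be exceptional, and let $F$ be extremal with $\delta(F)\notin\QQ$.
Then $\nu$ is descending and $p>0$. The semigroup $S$ is finitely generated and
lies in the cone spanned by $1$ and $\delta(F)$.
\end{prop}

\begin{proof}
By Lemma \ref{comp}(1), $\nu$ is descending. Write $\delta(F)=a+d\gamma$, with
$d>0$. Take $h=\sum h_iF^i\in\cA$, with $\deg h_i<\deg F$ and
$\delta(h)=b+m\gamma$. Formula (\ref{adic}) holds for $\delta^+$ and this $F$,
by the same argument, so $\re h=\max\re(h_iF^i)$.

Choose $i$ with $\delta(h_iF^i)$ maximal. Then $\delta(h)$ is at most
$\delta(h_iF^i)$ and has the same real part. Since $\gamma<\rho$, this gives
$m\geq id$. By Lemma \ref{det}, $\re h_i\geq-\kappa$ for a constant $\kappa$
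independent of $h$. As $\re F\leq0$, we obtain
$\re h\geq-\kappa+\frac md\re F$, that is, $b\geq-\kappa+ma/d$. Applying this to
the powers of $h$ gives $b\geq ma/d$. So $S$ lies in the stated cone. The
lattice points of that cone form finitely many translates of
$\NN+\NN\delta(F)\subseteq S$, and $S$ is finitely generated by Dickson's lemma.

Suppose that $p=0$. Then $q^+=1$, so there is an extremal $F_0$ of degree
$n^+\leq n$. If $\rho<0$, then $\delta(F_0)\notin\QQ$, since the cone contains
no negative rational number. If $\rho=0$, we achieve the same by subtracting a
constant from $F_0$. Hence $\deg F_0=n$ and $\delta(F_0)=\gamma$, contrary to
$q=\infty$.
\end{proof}

\section{The semigroup at infinity}

\subsection{The case $\rho<0$}

We need Kronecker's criterion \cite[Ch. 5]{Am}: a sequence $(u_i)$ in a field
satisfies a non-trivial linear recurrence if $\det(u_{i+j})_{0\leq i,j<N}=0$
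for all large $N$.

\begin{prop}\label{polya}
Let $\nu$ be of type C or D, with $\rho<0$. If $S\neq\Gamma\oplus\NN\gamma$,
then an extremal polynomial exists.
\end{prop}

\begin{proof}
Take $\sigma\in(\Gamma\oplus\NN\gamma)\setminus S$. The monomial of value
$\sigma$ does not belong to $\cA+\{h\in\cB\mid\delta(h)<\sigma\}$. So there is
a non-zero $k$-linear form $\Lambda$ on $\cB$ vanishing on this subspace. Put
\[
L(h)=\sum_{l\in\ZZ}\Lambda(x^lh)\,x^{-l-1}\in k((x^{-1})).
\]
The map $L$ is non-zero and $k[x,x^{-1}]$-linear, and
\begin{equation}\label{Lb}
L(\cA)\subseteq k[x],\qquad \deg_xL(h)\leq\re h-\re\sigma .
\end{equation}
Extend it $k(x)$-linearly to $k(x)[y]$. The determinant
\[
H_N=\det(L(y^{i+j}))_{i,j<N}=\det(L(M_iM_j))_{i,j<N}
\]
is a polynomial in $x$. By (\ref{Lb}), its degree is at most $\alpha N^2+O(N)$.
Hence $H_N=0$ for large $N$.

By Kronecker's criterion, the largest ideal $J$ of $k(x)[y]$ on which $L$
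vanishes is non-zero. Let $P$ be its monic generator, of degree $d\geq1$. The
form $L(hh')$ is non-degenerate on $k(x)[y]/J$, so $H_d\neq0$. The map
$h\mapsto(L(hy^i))_{i<d}$ embeds $\cA/(\cA\cap J)$ in $k[x]^d$. Thus the class
of $y$ is integral over $k[x]$, and $P\in\cA$ by Gauss's lemma.

It remains to show that $\re P\leq\alpha d$. Let $N>d$. The elements $PM_j$,
$j<N-d$, lie in $\cB_N$ and have pairwise incongruent values. Complete them to
$N$ elements with this property by adding the $M_j$ for $j$ in a set $K$ of $d$
indices. By Lemma \ref{det}, their determinant $D$ satisfies
\[
\deg_xD=\sum_{j\in K}w_j+(N-d)\delta(P)-\sum_{N-d\leq j<N}w_j .
\]
The $PM_j$ are monic of degrees $d,\ldots,N-1$. So $\pm D$ is also the
determinant of the remainders modulo $P$ of the $M_j$, $j\in K$. Therefore
\[
\det(L(y^iM_j))_{i<d,\,j\in K}=\pm H_dD ,
\]
and (\ref{Lb}) gives $\deg_xD\leq\sum_{j\in K}\re w_j+O(1)$, with a constant
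independent of $N$. Comparing, we get $(N-d)\re P\leq\alpha dN+O(1)$. Now let
$N\to\infty$.
\end{proof}

\subsection{The case $\rho\geq0$}

Here $\delta_1,\ldots,\delta_g$ are positive. Put
$\Sigma=\bigcup_{j<n}(w_j+\NN)$. By (\ref{wsym}), $a\in\Sigma$ if and only if
$c-a\notin\Sigma$. Hence
$\Gamma_{>c}\subseteq\Sigma\subseteq\Gamma_{\geq0}$.

Consider $\hat\cA=k[x]((y^{-1}))$ inside $\hat\cB=k[x,x^{-1}]((y^{-1}))$.
Define $M_j$ for all $j\in\ZZ$ by $M_{j+n}=\phi M_j$. Every element of
$\hat\cB$ is uniquely a series $\sum_{j\leq j_0}\beta_jM_j$ with
$\beta_j\in k[x,x^{-1}]$. We thus allow monomials $e_a\phi^m$ with $m\in\ZZ$.
The exponent of $x$ in such a monomial is negative exactly when
$a\notin\Sigma$.

Let $s\in\Sigma$ and $m\in\ZZ$. Starting from $e_s\phi^m$ and going down in
degree, cancel the negative powers of $x$ in the coefficient of each $y^j$ by
adding an element of $x^{-1}k[x^{-1}]M_j$. The result is the unique element of
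$\hat\cA$ of the form
\begin{equation}\label{U}
U_{s,m}=e_s\phi^m+\sum_{b\notin\Sigma,\ i\geq0}t_{b,s,i}(m)\,e_b\phi^{m-i},
\qquad t_{b,s,i}(m)\in k .
\end{equation}
For $m\geq0$ the process takes place in $\cB$, so $U_{s,m}\in\cA$.

\begin{prop}\label{bounds}
Suppose that $\rho\geq0$.

{\rm (1)} $\Gamma_{>c}\subseteq S_m\subseteq\Gamma_{\geq0}$ for every $m$.

{\rm (2)} Let $0\in S_m$, with $m\geq1$. Then there is an extremal polynomial of
value $m\gamma$. If $\gamma>0$, then $q\leq m$.

{\rm (3)} If $p>0$ and $\rho>0$, then $q\leq p^e$ whenever $p^e\rho>nc$.
\end{prop}

\begin{proof}
If $s>c$, the largest monomial in (\ref{U}) is $e_s\phi^m$, so $s\in S_m$.

Let $h\in\cA$ have value $a+m\gamma$. Its leading coefficient is a polynomial
in $x$, whose highest term contributes a monomial $e_s\phi^{m'}$ with
$s\in\Sigma$ and $m'\geq m$. If $\gamma>0$, then
$a\geq s+(m'-m)\gamma\geq0$. Moreover $a=0$ forces $s=0$ and $m'=m$, so $h$ is a
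scalar multiple of a monic polynomial of degree $mn$. If $\gamma<0$, then
$\rho=0$ and $a=\re h\geq s\geq0$. Again $a=0$ forces the leading coefficient
to be constant. This proves (1) and (2).

For (3), put $Q=p^e$. The degree of $\phi^Q-y^{nQ}$ is at most $(n-1)Q$, and so
is the degree of $U_{0,Q}-\phi^Q$. The value of this last element is then at
most $c+(1-\frac1n)Q\gamma<Q\gamma$. So $U_{0,Q}$ is monic, of degree $Qn$ and
value $Q\gamma$.
\end{proof}

Part (3) is an elementary instance of the torsion phenomenon behind Artin's
contraction results in positive characteristic \cite{Ar}. In characteristic
zero it is replaced by the following statement.

\begin{prop}\label{stable}
Suppose that $p=0$ and $\rho\geq0$. There is a set $S_\infty\subseteq\Gamma$
such that $S_m=S_\infty$ for all large $m$. For $a\in\Gamma$, we have
$a\in S_\infty$ if and only if $c-a\notin S_\infty$.
\end{prop}

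\begin{proof}
We assume that $\gamma>0$ until Step 5. Let $I=\Gamma\cap[0,c]$ and
$r=\#(I\cap\Sigma)$, so that $\#I=2r$. By Proposition \ref{bounds}, only
$S_m\cap I$ has to be determined.

\emph{Step 1: the coefficients $t_{b,s,i}(m)$ are polynomials in $m$.} Let
$\theta$ be an indeterminate, and put
\[
\Phi=\sum_{j\geq0}\binom{\theta}{j}(y^{-n}\phi-1)^j
\in k[\theta][x,x^{-1}][[y^{-1}]].
\]
The series $M_j\Phi$ is monic of degree $j$. Run the cancellation process on
$e_s\Phi$, over $k[\theta]$, using these series. It gives
$t_{b,s,i}\in k[\theta]$ such that
$(e_s+\sum t_{b,s,i}(\theta)e_b\phi^{-i})\Phi$ involves no negative power of
$x$. Setting $\theta=m$ and multiplying by $y^{nm}$, we get (\ref{U}).

\emph{Step 2: operators and pivots.} Let $\cD$ be the ring of formal sums
$D=\sum_{i\leq d}z^it_i(\theta)$, with $t_i\in k[\theta]$ and
$\theta z=z(\theta+1)$. We write $\deg D=d$ if $t_d\neq0$. This ring acts on
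$k((z^{-1}))$ by $D(z^m)=\sum t_i(m)z^{m+i}$. It is a skew Laurent series ring,
with respect to an automorphism, over a Noetherian domain. So it is a Noetherian
domain, and hence an Ore domain \cite[\S\S1.4, 2.1]{MR}. In particular, a system
of fewer than $r$ homogeneous linear equations in $r$ unknowns, with
coefficients on the left, has a non-zero solution in $\cD$.

For $a\in I$ and $s\in I\cap\Sigma$, define $T_{a,s}\in\cD$ as follows. If
$a\in\Sigma$, it is $1$ for $a=s$ and $0$ otherwise. If $a\notin\Sigma$, it is
$\sum_iz^{-i}t_{a,s,i}(\theta)$. Let $V\subseteq\cD^I$ be the set of vectors
$v$ of the form $v_a=\sum_sT_{a,s}D_s$, with $D_s\in\cD$. Note that $v_s=D_s$.
The \emph{pivot} of $v\neq0$ is the index $a$, with $v_a\neq0$, that maximizes
$a+(\deg v_a)\gamma$. Let $\Pi\subseteq I$ be the set of all pivots.

We have $\#\Pi\geq r$. Otherwise there would be a non-zero $v\in V$ with $v_a=0$
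for all $a\in\Pi$, and its pivot would not be in $\Pi$.

\emph{Step 3: if $a\in\Pi$, then for all but finitely many $l\in\ZZ$ there is
$h_l\in\hat\cA$ whose largest monomial is $e_a\phi^l$.} Take $v$ with pivot $a$,
and put $m=l-\deg v_a$. Write $D_s(z^m)=\sum_i\lambda_{s,i}z^i$, and set
\[
h_l=\sum_{s,i}\lambda_{s,i}U_{s,i}\in\hat\cA .
\]
For $b\in I$, the coefficient of $e_b$ in $h_l$, as a series in $z=\phi$, is
$v_b(z^m)$. Except for finitely many $m$, it has degree $m+\deg v_b$ whenever
$v_b\neq0$. So $e_a\phi^l$ is the largest of the monomials $e_b\phi^i$ of $h_l$
with $b\in I$. There is none with $b>c$. Finally, the leading coefficient of
$h_l$ lies in $k[x]$, so the highest power of $\phi$ in $h_l$ occurs together
with some $e_s$, $s\geq0$. As $\gamma>0$, this monomial is larger than all those
with $b<0$.

If $l\geq0$, the polynomial part of $h_l$ with respect to $y$ is obtained by
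discarding the monomials with a negative power of $\phi$. It lies in $\cA$ and
has value $a+l\gamma$. Hence $\Pi\subseteq S_m$ for large $m$.

\emph{Step 4: if $a\in\Pi$, then $c-a\notin S_m$ for large $m$.} Suppose that
$h\in\cA$ has largest monomial $e_{c-a}\phi^m$, and consider
$h\,h_{-1-m}\in\hat\cA$. The product of $e_b\phi^i$ and $e_{b'}\phi^{i'}$ is a
finite combination of monomials, the largest of which is $e_{b+b'}\phi^{i+i'}$.
Only finitely many products contribute to each degree. So $e_c\phi^{-1}$ occurs
in $h\,h_{-1-m}$ with a non-zero coefficient.

Now $e_c\phi^{-1}=x^{-1}M_{-1}$, and $M_{-1}$ is the only $M_j$ that involves
$y^{-1}$. Thus that coefficient is the coefficient of $x^{-1}y^{-1}$, which
vanishes on $\hat\cA$. This is a contradiction.

By Steps 3 and 4, the sets $\Pi$ and $c-\Pi$ are disjoint. By Step 2, they fill
$I$. So the proposition holds with $S_\infty=\Pi\cup\Gamma_{>c}$.

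\emph{Step 5: the case $\gamma<0$.} Here $\rho=0$. By Lemma \ref{comp},
$\delta^+$ has the same monomials as $\delta$, and $\gamma^+>0$. For $a\in I$,
let $W_a\subseteq k[z]$ be the space of coefficients of $e_a$, as polynomials in
$z=\phi$, of the elements $h\in\cA$ with $\re h\leq a$. Then $a\in S_m^+$ if and
only if $W_a$ has an element of degree $m$. Likewise, $a\in S_m$ if and only if
$W_a$ has an element of order $m$ at $z=0$.

If $a\notin S_\infty^+$, then $W_a$ has finite dimension, so finitely many
orders occur. If $a\in S_\infty^+$, then $W_a$ has finite codimension. The
powers $z^m$ for which $m$ does not occur as an order are linearly independent
modulo $W_a$, so there are finitely many. Hence $S_m=S_\infty^+$ for large $m$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $\nu$ be a valuation of rational rank two centered at infinity, in any
characteristic $p\geq0$. Exactly one of the following cases occurs.
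\begin{itemize}
\item[(I)] $q<\infty$. Then $q$ is $1$ or a power of $p$, the semigroup $S$ is
finitely generated, $S_{m+q}=S_m$ for all $m$, and
\[
a\in S_m\iff c-a\notin S_{q-1-m}\qquad(a\in\Gamma,\ 0\leq m<q).
\]
If $q=1$ and $p\nmid n_2\cdots n_g$, in particular if $p=0$, then $\Delta$ is a
$\delta$-sequence and generates $S$.

\item[(II)] $q=\infty$, $\rho<0$ and $\nu$ is not exceptional. Then
$S=\Gamma\oplus\NN\gamma$.

\item[(III)] $q=\infty$, $\rho\geq0$ and $\nu$ is not exceptional. Then $S$ is
not finitely generated, and $\Gamma_{>c}\subseteq S_m\subseteq\Gamma_{>0}$ for
$m\geq1$. If $p>0$, this case requires $\rho=0$. If $p=0$, all but finitely
many rows are equal to a set $S_\infty$ such that
\[
a\in S_\infty\iff c-a\notin S_\infty\qquad(a\in\Gamma).
\]

\item[(IV)] $\nu$ is exceptional. Then $p>0$, $\nu$ is of type C, and $S$ is
finitely generated. Its cone is spanned by $1$ and the value of an extremal
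polynomial.
\end{itemize}
\end{theo}

\begin{proof}
The cases are exhaustive and disjoint by definition. Case (I) follows from
Propositions \ref{sym} and \ref{roots}, and case (IV) is Proposition \ref{exc}.

Consider case (II). Type B was settled in Section \ref{types}. In types C and D,
if $S$ were not the half-plane, Proposition \ref{polya} would give an extremal
polynomial. Its value is negative, and it is rational because $\nu$ is not
exceptional. This contradicts (\ref{neg}).

Consider case (III). If $0\in S_m$ for some $m\geq1$, Proposition
\ref{bounds}(2) shows that $q<\infty$ when $\gamma>0$, and that $\nu$ is
exceptional when $\gamma<0$. So the inclusions follow from Proposition
\ref{bounds}(1). If $S$ were finitely generated, they would give a constant
$\kappa$ with $m\leq\kappa a$ whenever $a\in S_m$. This is impossible, since any
$a>c$ lies in every row. The remaining assertions are Propositions
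\ref{bounds}(3) and \ref{stable}.
\end{proof}

We turn to rational rank one. The non-divisorial valuations with cyclic value
group were treated in Section \ref{types}.

\begin{theo}\label{rankone}
{\rm (1)} Let $\nu$ be divisorial. Compose it with any place of its residue
field, and let $\tilde S_m$ and $\rho$ refer to the resulting valuation of type
C. Then $S=\bigcup_m(\tilde S_m+m\rho)$. This set is $G$ if $\rho<0$, and it is
non-negative if $\rho\geq0$.

{\rm (2)} Let $\nu$ be of type E. If some $\delta_i$ is negative, then $S=G$;
otherwise $S$ is non-negative. Moreover, $\Delta$ is a $\delta$-sequence
generating $S$ if and only if $\nu$ has a key sequence in $\cA$.
\end{theo}

\begin{proof}
A submonoid of $\QQ$ with elements of both signs is a group. So $S=G$ as soon as
$S$ has a negative element.

(1) The semigroup $S$ is the image of $\tilde S$ under $\re$. Apply Proposition
\ref{bounds}(1) and the observation after Lemma \ref{det}.

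(2) If all the $\delta_i$ are positive, the monomials of highest degree of a
polynomial have non-negative value. If one is negative, then
$\delta_i\to-\infty$, because $\delta_i/N_i$ decreases. Hence
\[
\sum_{j<N_{l+1}}w_j=\frac{N_{l+1}}2\sum_{i=1}^l(n_i-1)\delta_i<0
\]
for large $l$, and Lemma \ref{det} gives a negative element of $S$.

One implication in the last statement is Proposition \ref{roots}(4). Conversely,
let $\Delta$ be a $\delta$-sequence generating $S$. Using (\ref{AMcond}) from
the largest index downwards, we can write each element of $S$ as $l+w_j$ with
$l\geq0$. So the basis of Lemma \ref{det} has $\delta(b_j)\geq w_j$, and
equality holds because the sums agree. For $N=N_i+1$, the polynomial $b_{N_i}$
has value $\delta_i$. It therefore has degree $N_i$ and constant leading
coefficient, and a scalar multiple of it can replace $\phi_i$.
\end{proof}

Finally, we locate the valuations of \cite{GM} in this classification. A
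\emph{plane valuation at infinity} is centered at the point $1/x=y/x=0$. Its
sequence of infinitely near centers is the increasing union of those of certain
divisorial valuations $\nu_j$. Each $\nu_j$ has as a \emph{general element} a
curve $C_j:f_j=0$ with only one place at infinity. This means that the strict
transform of $C_j$ crosses the last exceptional divisor transversally, at a
smooth point of the exceptional locus. As in \cite{GM}, it is understood that
$\nu_j$ agrees on $x$ and $y$ with the place at infinity of $C_j$.

\begin{theo}\label{atinf}
Let $\nu$ be a plane valuation at infinity. If it is divisorial, compose it with
the point where its general element meets the divisor.

{\rm (1)} In every characteristic, $\nu$ is of type E or belongs to case
{\rm (I)} of Theorem \ref{main}.

{\rm (2)} If $p\nmid\gcd(\nu_j(x),\nu_j(y))$ for all $j$, then $\Delta$ is a
$\delta$-sequence and generates $S$.
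\end{theo}

Up to the normalization of the value group, part (2) is \cite[Theorem 4.1]{GM};
in the divisorial case one takes real parts.

\begin{proof}
Consider first $\delta_C$, for a curve $C$ through the given point. Here $q=1$.
If $n>1$, then $0<\delta(y)<1$, so $\delta_1=\delta(y)$ has denominator $n_1$.
The greatest common divisor of the pole orders of $x$ and $y$ is then
$n_2\cdots n_g$, and Proposition \ref{roots} applies.

In the divisorial case, let $C:f=0$ be the general element. The composed
valuation has group $\ZZ^2$. It sends $x$ to $(-\deg f,0)$, and $f$ to a pair
with second coordinate $1$. So $n=\deg f$, and $f$ can be taken as $\phi$. Thus
$q=1$. By Proposition \ref{roots}(2), the $n_i$ are those of $\delta_C$, and we
conclude in the same way.

Now let $\nu$ be non-divisorial, and put $\delta^j=\delta_{C_j}$. The valuation
ring of $\nu$ is the union of the local rings of its centers \cite{Ab}. The
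valuation $-\delta^j$ dominates any given one of these rings for large $j$.
Hence, for each $h\in k(x,y)^*$,
\begin{equation}\label{sign}
\delta^j(h)\text{ and }\delta(h)\text{ have the same sign for large }j .
\end{equation}
If a curve $C$ occurs infinitely often, then $\delta=\delta_C$. Otherwise a
given non-zero polynomial vanishes on only finitely many $C_j$, so $S$ is
non-negative. Then $\nu$ is of type E, or of type C or D with $\rho\geq0$.

Fix $i$, and apply (\ref{sign}) to quotients of powers of the keys by powers of
$x$. For large $j$, we get $\delta^j(\phi_l)=\delta_l$ for $l<i$, while
$\delta^j(\phi_i)$ and $\delta_i$ lie strictly between the same two consecutive
elements of $\Gamma_{i-1}$. So $\phi_1,\ldots,\phi_i$ begin a key sequence for
$\delta^j$, and $\delta^j=\delta$ on $\cB_{N_i}$. Under the hypothesis of (2),
$\delta^j$ has an $i$-th key $\phi_i'\in\cA$. The value of $\phi_i'-\phi_i$ is
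less than $\delta^j(\phi_i)$, hence less than $\delta_i$. So $\phi_i'$ can
replace $\phi_i$ for $\delta$. This proves (2), and also (1) when $p=0$.

By Proposition \ref{bounds}(3), it remains to prove (1) when $\rho=0$. Then
$\nu$ is of type C, and $\gamma$ generates the infinitesimal subgroup. At some
center of $\nu$ there are regular parameters $s,t$ such that $s=0$ is the
divisor of $-\re$. The later centers lie on the strict transforms of this
divisor. So $t$ has order $1$ on $C_j$ for large $j$, and $\nu(t)$ also
generates the infinitesimal subgroup. By (\ref{sign}),
\[
\gamma_j:=\delta^j(\phi)=\pm1/\deg f_j ,
\]
with the sign of $\gamma$, and $\gamma_j\to0$.

Put $m_j=\deg f_j/n$. Then $\phi_1,\ldots,\phi_g,\phi,f_j$ is a key sequence for
$\delta^j$, and $\delta^j(f_j-\phi^{m_j})=m_j\gamma_j$. So every monomial
$e_a\phi^i$ of $f_j-\phi^{m_j}$ has $i<m_j$ and $a\leq(m_j-i)\gamma_j$. If
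$\gamma<0$, this gives $\delta(f_j)<0$, which is impossible. Hence $\gamma>0$,
and all these monomials except $e_{1/n}$ have $a\leq0$. Take a non-zero linear
combination of two $f_j$ of different degrees in which $e_{1/n}$ does not occur.
Up to a scalar it is extremal, and $q<\infty$ by Lemma \ref{comp}(1).
\end{proof}

The following remarks show that all the cases of Theorem \ref{main} occur. The
valuations in them are given by MacLane's construction \cite{ML}: one prescribes
the keys and their values, and assigns to each element the largest value of its
monomials. We write $\varepsilon$ for a positive infinitesimal.

\begin{rem}\label{cubic}
Take $\phi_1=y$, $\delta_1=3/2$, $\phi=y^2-x^3-y/x$, and $\gamma<1/2$ outside
$\QQ$, with finite real part. Then $n=2$ and $c=1/2$. Every monic quadratic
polynomial contains the monomial $e_{1/2}=y/x$, so $q\neq1$. If $\gamma>0$, then
\begin{equation}\label{Ucubic}
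U_{0,m}=\phi^m+m\,e_{1/2}\phi^{m-1}+(\text{terms of degree at most }2m-2).
\end{equation}
For $p=0$ we obtain
\[
S=\tfrac12\ZZ\oplus\NN\gamma\ \text{ if }\rho<0,\qquad
S=\{0\}\cup(\tfrac12\NN_{>0}+\NN\gamma)\ \text{ if }\gamma>0 .
\]
The key $y^2-x^3$ gives the same $\Delta$, with $q=1$. So $\Delta$ does not
determine $S$.
\end{rem}

\begin{rem}
Sometimes all the rows can be written down. Let $p=0$, and let $f=0$ be a curve
with only one place at infinity, with $\Gamma$, $\Sigma$ and $e_a$ defined by
its keys, taken in $\cA$. Choose $b\in\Gamma\setminus\Sigma$ with
$0<b<n_g\delta_g$. Giving $f$ the value $b$ defines a divisorial valuation. The
graded algebra of $\cA$ for it has basis $t^\sigma z^i$, with $\sigma\in\Sigma$
and $i\geq0$, where $z$ is the class of $f$. Compose with the place $z=t^b$, so
that $\gamma=b-\varepsilon$. The span of $r$ distinct powers of $z$ has
vanishing orders $0,\ldots,r-1$ at a non-zero point. Hence
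\[
a\in S_m\iff
\#\{\sigma\in\Sigma\cap(a+\ZZ b)\mid\sigma\leq a+mb\}>m .
\]
For $f=y^3-x^4$ and $b=2/3$, we find $3c=5$ and
$3S_\infty=\{2,4,5,6,\ldots\}$.
\end{rem}

\begin{rem}\label{wild}
The hypothesis in Theorem \ref{atinf}(2) cannot be dropped for any $p>0$.
Consider Remark \ref{cubic} with $\gamma=\varepsilon$. By (\ref{Ucubic}), the
polynomials $U_{0,1},\ldots,U_{0,p}$ involve $e_{1/2}\phi^i$ only for
$i\leq p-2$. Some non-zero linear combination involves none of these monomials,
so $q\leq p$, and therefore $q=p$. By Proposition \ref{bounds} and Theorem
\ref{main},
\[
0\in S_m\iff p\mid m,\qquad \tfrac12\in S_m\iff p\nmid m+1 .
\]
All the terms but one of a $\delta$-sequence of type C lie on a line. If such a
sequence generated $S$, its terms would lie on the two edges of the cone of $S$.
But these edges only generate $\frac12\NN+\NN p\gamma$, which misses $1+\gamma$.

Nevertheless, $\nu$ is a plane valuation at infinity, once $x$ and $y$ are
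exchanged. Let $F\in\cA$ be monic, of degree $2p$ and value $p\gamma$, and put
$f_j=F^j-(y^2-x^3)$. Let $\mu_j$ be defined as $\delta$, with $1/(2pj)$ in place
of $\gamma$. Then $f_j$ is $\phi^{pj}-e_{1/2}$ plus terms of smaller
$\mu_j$-value, so it is a key polynomial for $\mu_j$ in MacLane's sense. Hence
$f_j=0$ has only one place at infinity, whose normalized pole order agrees with
$\mu_j$ on $\cB_{2pj}$. It follows that (\ref{sign}) holds, so these curves pass
through more and more centers of $\nu$. As $\phi$ has a simple pole on them, the
parameter $t$ in the proof of Theorem \ref{atinf} has order $1$ for large $j$.
So $f_j=0$ is a general element of the divisorial valuation given by the last
center of $\nu$ through which it passes.
\end{rem}

\begin{rem}
Exceptional valuations exist; compare the special behaviour of pencils in
positive characteristic studied by Ganong \cite{Ga}. Let $p=2$, let $\zeta$ be a
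primitive cube root of unity, and put $\psi=y^3+x^5+y^2/x$ and $u=y/x^2$. Take
$\phi_1=y$, $\delta_1=5/3$, $\phi=\psi+\zeta u$ and $\gamma=-1/3-\varepsilon$.
Then
\begin{align*}
F=y^6+x^{10}+x^3y+x^2&=\psi^2+(u+x^{-3})\psi+u^2\\
&=\phi^2+(u+x^{-3})\phi+\zeta x^{-3}u .
\end{align*}
So $\delta(F)=\gamma-1/3$ and $\re F=-2/3=6\alpha$. The powers of $F$ show that
the rows have no common lower bound. They are therefore not periodic, and
$q=\infty$.
\end{rem}

\end{document}
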